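\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
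\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Non-oscillating recurrence coefficients]
{Spectra and zeros of orthogonal polynomials with non-oscillating recurrence coefficients: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the spectra of Jacobi matrices whose entries do not oscillate along the residue classes
modulo some integer $N$. This covers all entries given on each class by a formula in powers,
exponentials and logarithms. Growth is unrestricted and every critical case is allowed. For a
self-adjoint matrix of this kind, either the essential spectrum has at most $N$ points, or it is the
real line, the line with one gap, a half-line, or the spectrum of a periodic Jacobi matrix. In these
four cases the spectral measure is absolutely continuous on the essential spectrum, apart from finitely
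many points, and we find the asymptotics of the zero counting measures and of the
Christoffel--Darboux kernel. We also give a necessary and sufficient condition for self-adjointness,
and we answer a question of Chihara within this class.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a_n : n \in \NN_0)$ be positive numbers and let $(b_n : n \in \NN_0)$ be real numbers. They are
the \emph{Jacobi parameters} of the \emph{Jacobi matrix}
\[
 \calA = \begin{pmatrix} b_0 & a_0 & & \\ a_0 & b_1 & a_1 & \\ & a_1 & b_2 & \ddots \\
 & & \ddots & \ddots \end{pmatrix}.
\]
We write $A$ for the closure in $\ell^2(\NN_0)$ of its action on finitely supported sequences. With
$p_{-1} = 0$ and $p_0 = 1$, the recurrence
\begin{equation} \label{eq:rec}
 a_n p_{n+1}(z) + b_n p_n(z) + a_{n-1} p_{n-1}(z) = z p_n(z)
\end{equation}
defines a sequence of polynomials. If $A$ is self-adjoint, exactly one probability measure $\mu$ makes
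them orthonormal, and its support is $\sigma(A)$; see \cite{Sch}. The zeros of $p_{n+1}$ are the
eigenvalues of the upper left corner of $\calA$ of size $n+1$. The \emph{zero counting measure} and the
\emph{Christoffel--Darboux kernel} are
\[
 \nu_n = \sum_{p_{n+1}(y) = 0} \delta_y, \qquad K_n(x,y) = \sum_{k=0}^n p_k(x) p_k(y).
\]
One would like to read off from the Jacobi parameters whether $A$ is self-adjoint, what $\mu$ looks
like, and how $\nu_n$ and $K_n$ grow.

For bounded parameters the answers are classical. If the parameters are asymptotically periodic, then
$\nu_n/n$ tends to the equilibrium measure of the essential spectrum, and conditions of bounded variation
give absolute continuity; see \cite{MNT, GVA}.

For unbounded parameters the theory has grown one case at a time; see e.g. \cite{JM, AG, NS, Yaf, BJN}.
The main framework, due to Janas and Naboko \cite{JN}, is that of \emph{$N$-periodically modulated}
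parameters. This means that for some $N$-periodic sequences $\alpha_n > 0$ and $\beta_n \in \RR$,
\begin{equation} \label{eq:mod}
 a_n \to \infty, \qquad \frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \to 0, \qquad
 \frac{b_n}{a_n} - \frac{\beta_n}{\alpha_n} \to 0.
\end{equation}
The transfer matrix over one period then converges, and its limit is elliptic, equal to $\pm \Id$, a Jordan
block, or hyperbolic. \'Swiderski and Trojan analyzed these four cases in a series of papers, among them
\cite{ST1, ST2, ST3}. In \cite{ST}, which is our starting point, they found sequences $\rho_n$ for which
$\nu_n/\rho_n$ converges. In the first three cases the limit has the density $c$, $c|h'|/\sqrt{-h}$ and
$c/\sqrt{-h}$, respectively, for an explicit polynomial $h$. In the last case the limit is zero.

Each of these results has its own hypotheses. In the critical cases they prescribe how fast the transfer
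matrix approaches its limit, and they need $h \not\equiv 0$. When this fails, terms of the next order
take over. These may degenerate in turn, and there is no bound on the number of such steps. Parameters
violating \eqref{eq:mod} produce further cases. So even for parameters given by elementary formulas
there has been no list of the spectra and limit laws that can occur.

This article provides such a list. We call $\calA$ \emph{$N$-tame} if for every $r \geq 1$ and every real
polynomial $P$ in $2r$ variables the sequence
\[
 \operatorname{sign} P(a_n, \ldots, a_{n+r-1}, b_n, \ldots, b_{n+r-1})
\]
is eventually $N$-periodic in $n$. By a theorem of Hardy \cite{Har}, this holds whenever each of the
sequences $k \mapsto a_{kN+j}$ and $k \mapsto b_{kN+j}$ is given, for large $k$, by a real formula built
from $k$ and constants with arithmetic operations, $\exp$ and $\log$. More generally, it holds when these
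sequences come from functions definable in one o-minimal structure. The formulas on different residue
classes may be unrelated.

\begin{mainthm} \label{thm:A}
Suppose that $\calA$ is $N$-tame and $A$ is self-adjoint. Then either $\sess(A)$ has at most $N$ points,
or there are a sequence $\rho_n \to \infty$, an open set $\Lambda$ and a function $\upsilon$ from the list
\begin{enumerate}[\rm (i)]
\item $\Lambda = \RR$ and $\upsilon(x) = 1$;
\item $\Lambda = \{x : |x - x_c| > d\}$ and $\upsilon(x) = |x-x_c|/\sqrt{(x-x_c)^2 - d^2}$, where
 $x_c \in \RR$ and $d \geq 0$;
\item $\Lambda = (x_c, \infty)$ or $\Lambda = (-\infty, x_c)$, and $\upsilon(x) = |x - x_c|^{-1/2}$, where
 $x_c \in \RR$;
\item $\Lambda = \Delta^{-1}((-2,2))$ and $\upsilon = |\Delta'|/\sqrt{4 - \Delta^2}$, where $\Delta$ is a real
 polynomial with $1 \leq \deg \Delta \leq N$ which takes values in $[-2,2]$ only on the real line;
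\end{enumerate}
such that the following statements hold.
\begin{enumerate}[\rm (1)]
\item $\sess(A) = \cl \Lambda$.
\item On $\Lambda$ the measure $\mu$ is purely absolutely continuous, with a positive continuous density $\mu'$.
\item For every continuous $f$ such that $(1+x^2) f(x)$ is bounded,
\[
 \lim_{n \to \infty} \frac{1}{\rho_n} \int_\RR f \ud \nu_n = \int_\Lambda f(x) \upsilon(x) \ud x.
\]
\item $K_n(x,x)/\rho_n \to \upsilon(x)/\mu'(x)$ locally uniformly on $\Lambda$.
\end{enumerate}
\end{mainthm}

In particular, a tame matrix has no singular continuous spectrum. Its essential spectrum cannot contain both
an interval and an isolated point. If the essential spectrum is unbounded, it has at most one gap, however
large $N$ is. For tame periodically modulated parameters, the laws found in \cite{ST} are the only ones,
even in the degenerate cases not treated there; see Corollary~\ref{cor:mod}. Combined with
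\cite[Theorem 1.2]{ELS}, statements (2) and (4) also give the sine kernel limit of $K_n$ at the scale
$1/\rho_n$ throughout $\Lambda$.

The set $\Lambda$ and the sequence $\rho_n$ can be computed. We use the transfer matrices
\[
 B_n(z) = \begin{pmatrix} (z - b_n)/a_n & -1/a_n \\ a_n & 0 \end{pmatrix}, \qquad
 X_n = B_{n+N-1} \cdots B_{n+1} B_n.
\]
For real $x$ we put, whenever these expressions make sense,
\begin{equation} \label{eq:rtw}
 r_n = \frac{1}{|[X_n]_{12}|}, \quad
 t_n = \bigg| \frac{[X_n]_{11}}{[X_n]_{12}} + \frac{[X_{n-N}]_{22}}{[X_{n-N}]_{12}} \bigg|, \quad
 \omega_n = r_n^{5/4} r_{n+N}^{-1/4} + r_{n-N}^{3/4} r_n^{1/4} - t_n,
\end{equation}
with all matrices evaluated at $x$. Let $\Omega$ be the set of those $x \in \RR$ for which, along at least one
residue class of $n$ modulo $N$, these numbers are eventually defined and satisfy
\begin{equation} \label{eq:Omega}
 r_{n+N}/r_n \to 1, \qquad \sum r_n^{-1/2} = \infty, \qquad \lim \omega_n \in (0, \infty].
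\end{equation}

\begin{mainthm} \label{thm:B}
Let $\calA$ be $N$-tame. If $\Omega$ is finite and $A$ is self-adjoint, then $\sess(A)$ has at most $N$ points.
If $\Omega$ is infinite, then for all but finitely many $x_0 \in \Omega$ the following holds. For some $n_0$
the sums
\[
 \rho_n^* = \sum_{m = n_0}^n \big( r_m(x_0)\, \omega_m(x_0) \big)^{-1/2}
\]
have positive terms, and $A$ is self-adjoint if and only if $\rho_n^* \to \infty$. In that case $\sess(A)$
differs from $\Omega$ by a finite set, and in Theorem~\ref{thm:A} one can take for $\rho_n$ a constant multiple
of $\rho_n^*$.
\end{mainthm}

For $N = 1$ we have $r_n = a_n$ and $\omega_n = \hat{a}_n - |x - b_n|$, where
\[
 \hat{a}_n = a_n^{5/4} a_{n+1}^{-1/4} + a_{n-1}^{3/4} a_n^{1/4}.
\]

\begin{mainthm} \label{thm:C}
Suppose that $\calA$ is $1$-tame, $a_n \to \infty$ and $A$ is self-adjoint. Put
$x_\pm = \lim_{n \to \infty} (b_n \pm \hat{a}_n) \in [-\infty, \infty]$. If $\sum a_n^{-1/2} = \infty$ and
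$x_- < x_+$, then statements {\rm (1)--(4)} hold with $\Lambda = (x_-, x_+)$, which is the real line or a
half-line. Otherwise $\sess(A) = \emptyset$.
\end{mainthm}

Chihara \cite{Chi} considered determinate moment problems with $b_n \to \infty$ and
$a_n^2/(b_n b_{n+1}) \to 1/4$ whose essential spectrum has a finite smallest point. He asked when the essential
spectrum is a whole half-line; see \cite{Swi} for sufficient conditions. By Theorem~\ref{thm:C} it always is, provided
that the parameters are $1$-tame.

Our next result decides self-adjointness for every tame matrix. Recall that $A$ is self-adjoint when $(a_n)$ is
bounded, by Carleman's criterion.

\begin{mainthm} \label{thm:D}
Let $\calA$ be $N$-tame. For all but finitely many real $x$, the operator $A$ is self-adjoint if and only if at
least one of the $N$ Jacobi operators with the $1$-tame parameters $(r_{kN+j}(x))_k$, $(t_{kN+j}(x))_k$,
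$0 \leq j < N$, is self-adjoint.

Now let $N = 1$ and $a_n \to \infty$. For large $n$, define $w_n$ and $\lambda_n$ as follows.
\begin{enumerate}[\rm (a)]
\item If $\lim a_{n+1}/a_n > 1$, then $w_n = 1$ and $\lambda_n$ is the largest modulus of a root of
 $a_n \lambda^2 - b_n \lambda + a_{n-1}$.
\item If $\lim a_{n+1}/a_n = 1$, fix any real $x$ with $\lim \omega_n(x) \neq 0$. Then
 $w_n = |a_n \omega_n|^{-1/2}$ and $\lambda_n$ is the largest modulus of a root of $\lambda^2 - \tau_n \lambda + 1$,
 where
 \[
  \tau_n = \kappa_n \big( 1 - \omega_n a_n^{-5/4} a_{n+1}^{1/4} \big) + \kappa_n^{-1}, \qquad
  \kappa_n = |\omega_{n+1}/\omega_n|^{1/4}.
 \]
\end{enumerate}
Then $A$ is self-adjoint if and only if $\sum_n w_n \prod_{l < n} \lambda_l^2 = \infty$.
\end{mainthm}

Finally, the parameters may contain arbitrary remainder terms which are summable with the natural weight.

\begin{mainthm} \label{thm:E}
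In the setting of Theorem~\ref{thm:B}, let $\rho_n^* \to \infty$. Let $\tilde{\calA}$ be any Jacobi matrix with
\[
 \sum_n (\rho^*_{n+N} - \rho^*_n) \big( |\tilde{a}_n - a_n| + |\tilde{b}_n - b_n| \big) < \infty.
\]
Then $\tilde{A}$ is self-adjoint and satisfies {\rm (1)--(4)} with the same $\Lambda$, $\upsilon$ and $\rho_n$.
\end{mainthm}

Tameness is not comparable with the conditions of bounded variation in \cite{ST}. It demands more regularity,
but it prescribes no limits and no rates. We do not study the distribution of large eigenvalues.

Let us describe the proofs and the ideas they borrow. Fields of non-oscillating sequences were studied by
Boshernitzan \cite{Bos1}. Differential equations with non-oscillating coefficients go back to Hartman \cite{Hrt};
see also \cite{Bos2}. For the solutions of a single difference equation see \cite{BT, GS, Koo}. At a fixed value of the
spectral parameter one meets an infinite chain of borderline cases, described by iterated logarithms. Our main
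observation is that the spectral problem avoids this chain. If the essential spectrum is infinite, then Sturm's
theory gives a whole interval of oscillatory energies. In the middle of that interval there is room to move the
energy at each site separately. This yields inequalities with a fixed margin, and thanks to them one discrete
Liouville transformation brings the transfer matrices into a normal form. The normal form has bounded variation
automatically, because it does not oscillate. From there on we follow the classical method of \cite{MNT, JM}. The use
of Cauchy transforms, and the link between $K_n$ and $\nu_n$, are taken from \cite{VA, ST}.

The paper is arranged as follows. Section~\ref{sec:2} introduces tame sequences, gauges and Pr\"ufer angles.
Section~\ref{sec:3} locates the essential spectrum by oscillation theory. The normal form is constructed in
Section~\ref{sec:4}, and its spectral consequences are derived in Section~\ref{sec:5}. Section~\ref{sec:6} contains the
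proofs of Theorems~\ref{thm:A}--\ref{thm:E} and examples.

\section{Preliminaries} \label{sec:2}

Throughout, $\calA$ is $N$-tame. Relations between sequences are meant for all large indices, and sums and
products start at a large fixed index. We write $f \asymp g$ if $f = O(g)$ and $g = O(f)$, and $f \sim g$ if
$f/g \to 1$. For a $2 \times 2$ matrix, $\discr X = (\tr X)^2 - 4 \det X$.

\subsection{Tame sequences}
Let $\calF$ consist of the sequences
\[
 k \mapsto \Phi(a_{kN-r}, \ldots, a_{kN+r}, b_{kN-r}, \ldots, b_{kN+r}),
\]
where $r \geq 0$ and $\Phi$ is a real semialgebraic function. We identify sequences that eventually agree. The sets
$\{\Phi > 0\}$ and $\{\Phi < 0\}$ are Boolean combinations of polynomial inequalities, so tameness gives the first of
the following properties.
\begin{enumerate}[\rm (F1)]
\item Each $f \in \calF$ is eventually positive, eventually negative, or eventually zero. The set $\calF$ is a field.
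 It contains $\RR$ and is closed under shifts and under $f \mapsto |f|^{1/2}$.
\item Each $f \in \calF$ is eventually monotone. So it has a limit in $[-\infty, \infty]$, and if it is bounded, it has
 bounded variation.
\item If $f, g \in \calF$ and $\sum |f_k| < \infty = \sum |g_k|$, then $f = o(g)$.
\end{enumerate}
For (F2) apply (F1) to $f_{k+1} - f_k$, and for (F3) apply (F2) to $f/g$.

The next lemma is a simple form of the discrete Levinson theorem.

\begin{lemma} \label{lem:lev}
Let $S_k = \Id + \theta_k R_k$ be invertible, where $\theta_k$ and the entries of $R_k$ belong to $\calF$. Suppose that
$R_k \to R$, that $R$ has distinct eigenvalues, and that $[R]_{12} \neq 0$. Let $\lambda_k$ be the spectral radius of
$S_k$. Then every solution of $y_{k+1} = S_k y_k$ is $O(\prod_{l<k} \lambda_l)$, and for some solution the modulus of the
first coordinate is $\asymp \prod_{l<k} \lambda_l$.
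\end{lemma}

\begin{proof}
By (F1) and (F2) we can write $S_k = V_k D_k V_k^{-1}$, where $D_k$ is diagonal with $|[D_k]_{11}| = \lambda_k$, and
$(V_k)$ has bounded variation and an invertible limit $V$. The vectors $z_k = V_k^{-1} y_k / \prod_{l<k} [D_l]_{11}$
satisfy $z_{k+1} = (\Id + E_k) \hat{D}_k z_k$, where $\sum \|E_k\| < \infty$ and $\hat{D}_k$ is a contraction fixing
$e_1$. Hence $(z_k)$ is bounded. If $z_{k_0} = e_1$ for a large $k_0$, then $z_k$ stays close to $e_1$. Finally,
$[V]_{11} \neq 0$ because $[R]_{12} \neq 0$.
\end{proof}

\subsection{Transfer matrices and gauges}
A \emph{generalized eigenvector} for $z$ is a sequence $u$ satisfying \eqref{eq:rec} for $n \geq 1$. The vectors
$\vec{u}_n = (u_n, a_{n-1} u_{n-1})^t$ then satisfy $\vec{u}_{n+1} = B_n(z) \vec{u}_n$. For the polynomials we put
$\vec{p}_0 = e_1$. We recall that $A$ fails to be self-adjoint if and only if for one real $x$, equivalently for all real
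$x$, every generalized eigenvector is square summable; see \cite[Chapter 6]{Sch}.

Let $J = \left( \begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix} \right)$ and $[f,g] = \det(f,g) = f^t J g$. A
\emph{gauge} is a sequence $C = (C_k) \in \SL(2, \calF)$. For a gauge $C$ and $0 \leq j < N$ we set
\[
 X^C_k(z) = C_{k+1}^{-1} X_{kN}(z) C_k, \qquad v_{j,k}(x)^t = e_1^t B_{kN+j-1}(x) \cdots B_{kN}(x) C_k.
\]
A generalized eigenvector for $x$ thus satisfies $u_{kN+j} = v_{j,k}(x)^t C_k^{-1} \vec{u}_{kN}$. We abbreviate
\[
 v_{j,k} = v_{j,k}(0), \qquad \epsilon_k = \sum_{j=0}^{N-1} |v_{j,k}|^2.
\]
We have $B_n(z) = B_n(x)(\Id + (z-x) J e_1 e_1^t)$, and $M^{-1} J = J M^t$ whenever $\det M = 1$. Therefore
\begin{equation} \label{eq:fact}
 C_{k+1}^{-1} B_{kN+N-1}(z_{N-1}) \cdots B_{kN}(z_0) C_k =
 X^C_k(x) \prod_{j=0}^{N-1} \big( \Id + (z_j - x) J v_{j,k}(x) v_{j,k}(x)^t \big),
\end{equation}
where factors with larger $j$ stand to the left. The quantity $W(y) = \Im(y_1 \overline{y_2})$, $y \in \CC^2$, is
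invariant under $\SL(2,\RR)$, and for real $v$,
\begin{equation} \label{eq:green}
 W\big( (\Id + z J v v^t) y \big) = W(y) + (\Im z) |v^t y|^2.
\end{equation}
In particular, $W(\vec{p}_n(z)) > 0$ if $\Im z > 0$ and $n \geq 1$.

We call $C$ \emph{elliptic} if for one choice of the sign and some bounded positive $\theta \in \calF$,
\begin{equation} \label{eq:ell}
 \pm X^C_k(0) = \Id + \theta_k R_k, \qquad R_k \to R, \qquad \discr R < 0.
\end{equation}
In this case the quadratic form $f \mapsto [f, Rf]$ on $\RR^2$ is definite.

\begin{lemma} \label{lem:sa}
Let $C$ be elliptic, and let $u, u'$ be linearly independent generalized eigenvectors for $0$. Then
$|u_{kN+j}|^2 + |u'_{kN+j}|^2 \asymp |v_{j,k}|^2$. In particular, $A$ is self-adjoint if and only if
$\sum \epsilon_k = \infty$.
\end{lemma}

\begin{proof}
The matrices $X_k^C(0)$ have determinant one and non-real eigenvalues. By Lemma~\ref{lem:lev} the matrices
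$C_k^{-1} (\vec{u}_{kN}, \vec{u}'_{kN})$ are bounded. Their determinant is constant, so their inverses are bounded too.
\end{proof}

\subsection{Pr\"ufer angles}
This subsection does not use tameness. For real $x$, let $\Theta_n(x, \cdot) : \RR \to \RR$ be the lift of the action of
$B_n(x)$ on arguments of vectors, normalized by $\Theta_n(x, \pi/2) = \pi$. It is an increasing homeomorphism which
commutes with translation by $\pi$. For $|\phi| < \pi/2$ we have $\Theta_n(x,\phi) \in (0,\pi)$ and
\[
 \cot \Theta_n(x,\phi) = (x - b_n - \tan \phi)/a_n^2.
\]
So $\Theta_n$ is non-increasing in $x$. Put $\phi_0 = 0$ and $\phi_{n+1}(x) = \Theta_n(x, \phi_n(x))$. For $n \geq 1$ the
function $\phi_n$ is strictly decreasing with values in $(0, n\pi)$, and $p_n(x) = 0$ exactly when
$\phi_n(x) \in \pi/2 + \pi \ZZ$. Hence
\begin{equation} \label{eq:count}
 \big| \nu_{n-1}([x,y]) - (\phi_n(x) - \phi_n(y))/\pi \big| \leq 1, \qquad x < y.
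\end{equation}

\begin{lemma} \label{lem:gap}
Let $A$ be self-adjoint. If $\nu_n(I)$ is bounded along a subsequence for an open interval $I$, then
$\sigma(A) \cap I$ is finite.
\end{lemma}

\begin{proof}
The Gauss quadrature measures are carried by the zeros. They converge weakly to $\mu$, because $\mu$ is determined by its
moments. So each point of $\sigma(A)$ attracts zeros.
\end{proof}

\section{The essential spectrum via oscillation} \label{sec:3}

Let $f \in \calF^2 \setminus \{0\}$, and let $\arg f_k \in [0, 2\pi)$. For $\mathbf{x} \in \RR^N$ we set
\[
 d_k(\mathbf{x}, f) = \big( \Theta_{kN+N-1}(x_{N-1}, \cdot) \circ \cdots \circ \Theta_{kN}(x_0, \cdot) \big)(\arg f_k)
 - \arg f_{k+1}.
\]
We identify $x \in \RR$ with $(x, \ldots, x)$. The number $d_k(\mathbf{x}, f)$ is bounded in terms of $N$ only, and it is
non-increasing in each $x_j$. Moreover, $\sin d_k(\mathbf{x}, f)$ has the same sign as
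\begin{equation} \label{eq:sin}
 \big[ f_{k+1}, B_{kN+N-1}(x_{N-1}) \cdots B_{kN}(x_0) f_k \big].
\end{equation}

\begin{lemma} \label{lem:disp}
For fixed $\mathbf{x}$ and $f$ there is $m \in \ZZ$ such that either $d_k(\mathbf{x}, f) = m\pi$ eventually, or
$m \pi < d_k(\mathbf{x}, f) < (m+1) \pi$ eventually. For any other $g \in \calF^2 \setminus \{0\}$ we have
$|d_k(\mathbf{x}, f) - d_k(\mathbf{x}, g)| < \pi$ eventually.
\end{lemma}

\begin{proof}
By (F1) the integer part of $\frac{2}{\pi} \arg f_k$ is eventually constant. This property survives each application of
$\Theta_{kN+j}$. Indeed, the new angle lies in a fixed interval of length $\pi$, and its quadrant is determined by the signs
of two elements of $\calF$. Thus $d_k$ eventually lies in a fixed open interval of length $\pi$. There its position relative to
$\pi \ZZ$ is determined by the sign of \eqref{eq:sin}, which is eventually constant.

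The same reasoning shows that $\arg f_k - \arg g_k$ is eventually a fixed multiple of $\pi$, or lies in a fixed interval
$(l\pi, (l+1)\pi)$. The maps $\Theta_n$ preserve both relations, which gives the second claim.
\end{proof}

For $m \in \ZZ$ we define two sets of real numbers. The inequalities are meant for large $k$.
\begin{align*}
 G_m &= \{ x : d_k(x, f) \geq m \pi \geq d_k(x, g) \text{ for some } f, g \in \calF^2 \setminus \{0\} \}, \\
 O_m &= \{ x : m \pi < d_k(x, f) < (m+1) \pi \text{ for every } f \in \calF^2 \setminus \{0\} \}.
\end{align*}
By Lemma~\ref{lem:disp} these sets cover $\RR$. By monotonicity in $x$ they are intervals, and only finitely many of them are
non-empty. A point in the interior of some $O_m$ will be called an \emph{inner point}.

\begin{proposition} \label{prop:dich}
If $x \in G_m$, then $\phi_{kN}(x) = k m \pi + O(1)$. If $A$ is self-adjoint, then all but finitely many points of $\sess(A)$
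are inner. If, in addition, there are no inner points, then $\sess(A)$ has at most $N$ points.
\end{proposition}

\begin{proof}
Let $d_k(x,f) \geq m\pi$ for $k \geq k_0$. Choose $l \in \ZZ$ with $\phi_{k_0 N}(x) \geq \arg f_{k_0} + l\pi$. By induction,
$\phi_{kN}(x) \geq \arg f_k + (l + (k-k_0) m) \pi$. The upper bound follows in the same way from $g$.

So the sets $G_m$ are disjoint, and they are empty unless $0 \leq m \leq N$. By \eqref{eq:count} and Lemma~\ref{lem:gap}, their
interiors do not meet $\sess(A)$. The second claim follows. If there are no inner points, then the intervals $G_0, \ldots, G_N$
cover all but finitely many points of $\RR$. In that case their interiors miss at most $N$ points.
\end{proof}

Replacing $b_n$ by $b_n - x_0$ does not change $\calF$, so any given point can be moved to $0$. Suppose that $0$ is inner, say
$[-\delta, \delta] \subset O_m$. Fix $f$. By monotonicity, for large $k$ we have $m\pi < d_k(\mathbf{x}, f) < (m+1)\pi$ for
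all $\mathbf{x} \in [-\delta, \delta]^N$ at once. We let just one coordinate of $\mathbf{x}$ be non-zero, replace $f_k$ by
$C_k f_k$, and use \eqref{eq:fact}. It follows that for every gauge $C$, every $j$ and every
$f \in \calF^2 \setminus \{0\}$,
\begin{equation} \label{eq:P}
 (-1)^m \big[ f_{k+1}, X_k^C(0) (\Id + x J v_{j,k} v_{j,k}^t) f_k \big] > 0, \qquad |x| \leq \delta, \ k \text{ large}.
\end{equation}
This is the inequality with a margin mentioned in the introduction.

\begin{lemma} \label{lem:ell}
Let $C$ be elliptic, with $\theta$ as in \eqref{eq:ell}.
\begin{enumerate}[\rm (a)]
\item If $0$ is an inner point, then $\epsilon_k = O(\theta_k)$.
\item If $\sum \theta_k = \infty$, then $0$ belongs to some $O_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y_k = \Id + \theta_k R_k$ and $Y = \lim Y_k$.

(a) Take a constant vector $f$ in \eqref{eq:P}. Since $[f, Y_k J v] = -v^t Y_k^{-1} f$, we get
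\[
 \delta\, |v_{j,k}^t f| \, |v_{j,k}^t Y_k^{-1} f| \leq |[f, Y_k f]| = O(\theta_k).
\]
By (F2) the vectors $v_{j,k}/|v_{j,k}|$ converge to some $v$. It remains to choose $f$ with $v^t f \neq 0$ and
$v^t Y^{-1} f \neq 0$.

(b) Let $f \in \calF^2$ consist of unit vectors, with limit $f_\infty$. By (F2) and (F3) we have
$|f_{k+1} - f_k| = o(\theta_k)$. Hence
\[
 [f_{k+1}, Y_k f_k] = \theta_k \big( [f_\infty, R f_\infty] + o(1) \big).
\]
So the eventual sign of $\sin d_k(0, f)$ is non-zero and the same for all $f \in \calF^2 \setminus \{0\}$. If $0 \in G_m$, with
$f$ and $g$ as in the definition, then Lemma~\ref{lem:disp} gives $\sin d_k(0,f) \sin d_k(0,g) \leq 0$. This is a contradiction.
\end{proof}

\section{A normal form of transfer matrices} \label{sec:4}

In this section the spectral parameter is $0$, and we fix a residue class $j$.

\subsection{Reduction to one residue class} \label{sec:4.1}
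Put $n = kN + j$, and suppose that $[X_n]_{12} \neq 0$ for large $k$. Let
\[
 \mathring{r}_k = -1/[X_n]_{12}, \qquad
 \mathring{t}_k = \mathring{r}_k [X_n]_{11} + \mathring{r}_{k-1} [X_{n-N}]_{22}.
\]
A generalized eigenvector satisfies
\[
 \mathring{r}_k u_{n+N} = \mathring{r}_k [X_n]_{11} u_n - a_{n-1} u_{n-1}, \qquad
 \mathring{r}_{k-1} u_{n-N} = \mathring{r}_{k-1} [X_{n-N}]_{22} u_n + a_{n-1} u_{n-1}.
\]
Adding these, we get $\mathring{r}_k u_{n+N} + \mathring{r}_{k-1} u_{n-N} = \mathring{t}_k u_n$. The second identity also shows
that the formula $C_k^{-1} \vec{u}_{kN} = (u_n, \mathring{r}_{k-1} u_{n-N})^t$ defines a gauge. In this gauge
\begin{equation} \label{eq:T}
 v_{j,k} = e_1, \qquad X^C_k(0) = T(\mathring{r}_k, \mathring{t}_k), \qquad \text{where} \quad
 T(r,t) = \begin{pmatrix} t/r & -1/r \\ r & 0 \end{pmatrix}.
\end{equation}
For the rest of the section, $r_k$, $t_k$ and $\omega_k$ denote the numbers \eqref{eq:rtw} at $n = kN+j$. Thus
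$r_k = |\mathring{r}_k|$ and $t_k = |\mathring{t}_k|$. The signs of $\mathring{r}$ and $\mathring{t}$ are eventually constant. We have
$T(-r,t) = -T(r,t)$ and $T(r,-t) = -D T(r,t) D$, where $D = \diag(1,-1)$. So, up to signs, the restrictions of generalized
eigenvectors to the class $j$ are exactly the solutions of
\begin{equation} \label{eq:dec}
 r_k u_{k+1} + r_{k-1} u_{k-1} = t_k u_k.
\end{equation}

\subsection{The Liouville gauge} \label{sec:4.2}
In this subsection we assume that
\begin{equation} \label{eq:liou}
 r_{k+1}/r_k \to 1, \qquad \lim \omega_k \neq 0, \qquad \lim t_k/r_k < \infty.
\end{equation}
Let $\varsigma = \pm 1$ be the eventual sign of $\omega_k$, and put
\[
 g_k = r_k^{-1/4}, \quad \varrho_k = g_k/g_{k+1}, \quad \gamma_k = |\omega_k|^{1/2}, \quad
 \theta_k = \gamma_k r_k^{-1/2}, \quad \kappa_k = (\gamma_{k+1}/\gamma_k)^{1/2}.
\]
Then $\varrho_k \to 1$, and $\gamma_k$ is bounded away from zero. By \eqref{eq:rtw},
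\begin{equation} \label{eq:og}
 r_k g_{k+1} + r_{k-1} g_{k-1} = (t_k + \omega_k) g_k.
\end{equation}
Hence $\varsigma \theta_k^2 \to 2 - \lim t_k/r_k$. In particular, $\theta_\infty = \lim \theta_k$ is finite, and
$\theta_\infty^2 \leq 2$ if $\varsigma = 1$.

For a solution of \eqref{eq:dec}, let $\tilde{u}_k = u_k/g_k$ and
$\tilde{u}'_k = r_{k-1} g_{k-1} g_k (\tilde{u}_{k-1} - \tilde{u}_k)$. By \eqref{eq:og},
\[
 \tilde{u}'_{k+1} = \tilde{u}'_k + g_k^2 \omega_k \tilde{u}_k, \qquad
 \tilde{u}_{k+1} = \tilde{u}_k - \varrho_k g_k^2 \tilde{u}'_{k+1}.
\]
So the vectors $y_k = (\gamma_k^{1/2} \tilde{u}_k, \gamma_k^{-1/2} \tilde{u}'_k)^t$ satisfy $y_{k+1} = S_k y_k$, where
\begin{equation} \label{eq:S}
 S_k = \begin{pmatrix} \kappa_k & 0 \\ 0 & \kappa_k^{-1} \end{pmatrix}
 \begin{pmatrix} 1 - \varsigma \varrho_k \theta_k^2 & -\varrho_k \theta_k \\ \varsigma \theta_k & 1 \end{pmatrix},
 \qquad \text{and} \qquad u_k = |r_k \omega_k|^{-1/4} y_{k,1}.
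\end{equation}
The map $(u_k, r_{k-1} u_{k-1})^t \mapsto y_k$ belongs to $\SL(2, \calF)$. We compose it with \eqref{eq:T}, conjugating it by $D$ if
$\mathring{t} < 0$. This gives a gauge, the \emph{Liouville gauge}, in which
\begin{equation} \label{eq:LG}
 \pm X^C_k(0) \text{ equals } S_k \text{ or } D S_k D, \qquad |v_{j,k}|^2 = |r_k \omega_k|^{-1/2}.
\end{equation}
Let
\[
 c = \lim_{k \to \infty} (\kappa_k - 1)/\theta_k \in [-\infty, \infty].
\]
If $\theta_\infty > 0$, then $|\omega_k| \sim \theta_\infty^2 r_k$, so $\kappa_k \to 1$ and $c = 0$. Whenever $c$ is finite,
\begin{equation} \label{eq:R}
 \frac{S_k - \Id}{\theta_k} \to R = \begin{pmatrix} c - \varsigma \theta_\infty & -1 \\ \varsigma & -c \end{pmatrix},
 \qquad \discr R = (2c - \varsigma \theta_\infty)^2 - 4 \varsigma.
\end{equation}
Thus the gauge is elliptic if $\varsigma = 1$ and $|c| < 1$. We call the class $j$ \emph{degenerate} if $|c| = \infty$, or if
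$\varsigma = |c| = 1$. In all other cases $R$ has distinct eigenvalues.

\begin{lemma} \label{lem:liou}
Assume \eqref{eq:liou}.
\begin{enumerate}[\rm (a)]
\item If $\sum r_k^{-1/2} = \infty$, then $c = 0$ and $\sum \theta_k = \infty$.
\item If the class is degenerate, then $\sum_k |r_k \omega_k|^{-1/2} \|S_{k-1} \cdots S_{k_0}\|^2 < \infty$, and the same holds
 with the norm replaced by the product of the spectral radii. In particular, all solutions of \eqref{eq:dec} are square summable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identities
\begin{equation} \label{eq:id}
 \gamma_k^{-1} - \gamma_{k+1}^{-1} = (1 - \kappa_k^{-2}) \gamma_k^{-1}, \qquad r_k^{-1/2} = \theta_k \gamma_k^{-1}.
\end{equation}

(a) The sequence $1/\gamma$ is bounded. By (F2) and (F3), its differences are $o(r_k^{-1/2})$. So $1 - \kappa_k^{-2} = o(\theta_k)$,
that is, $c = 0$. Also $r_k^{-1/2} = O(\theta_k)$.

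(b) Here $\theta_k \to 0$ and $|c| \geq 1$. By \eqref{eq:id}, $r_k^{-1/2} = O(|\gamma_k^{-1} - \gamma_{k+1}^{-1}|)$. If $\gamma$ is bounded,
then the sequences $r_k^{-1/2}$, $|\kappa_k - 1|$, $\theta_k$ and $\|S_k - \Id\|$ are summable, and the claim follows.

Otherwise $\gamma_k$ increases to infinity, so $c = 1$ or $c = \infty$. If $c = \infty$, then
$\|S_k\| \leq \kappa_k (1 + 2\theta_k) \leq \kappa_k^{3/2}$. If $c = 1$, then $R^2 = 0$, so there is a norm on $\RR^2$ in which
$\|R\| \leq 1/4$. In this norm $\|S_k\| \leq 1 + \theta_k/2 \leq \kappa_k^{3/2}$. In both cases
$\prod_{l<k} \|S_l\|^2 = O(\gamma_k^{3/2})$. Hence the terms of both series are bounded by a constant times
\[
 \gamma_k^{1/2} \big( \gamma_k^{-1} - \gamma_{k+1}^{-1} \big) \leq 2 \big( \gamma_k^{-1/2} - \gamma_{k+1}^{-1/2} \big). \qedhere
\]
\end{proof}

\subsection{Inner points}

\begin{proposition} \label{prop:inner}
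Suppose that $0$ is an inner point. Then for each class $j$ the numbers $r_k$ are defined, $\lim \omega_k > 0$, and one of the
following holds.
\begin{enumerate}[\rm (a)]
\item $\sum r_k^{-1/2} = \infty$. In this case $r_{k+1}/r_k \to 1$, and the Liouville gauge is elliptic.
\item $\sum r_k^{-1/2} < \infty$. In this case every generalized eigenvector for $0$ is square summable along the class $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n = kN+j$. If $[X_n]_{12}$ vanished eventually, then the vectors $f_k = (B_{n-1} \cdots B_{kN})^{-1} e_2$ would satisfy
$[f_{k+1}, X_{kN} f_k] = 0$, contrary to \eqref{eq:P}. So Section~\ref{sec:4.1} applies.

We use \eqref{eq:P} in the gauge \eqref{eq:T}, with $f_k = (\xi_k, \mathring{r}_{k-1})^t$ and $\xi \in \calF$. Since
$T(r,t)(\Id + x J e_1 e_1^t) = T(r, t+x)$, it reads
\[
 (-1)^m \big( \mathring{r}_k \xi_k \xi_{k+1} - (\mathring{t}_k + x) \xi_k + \mathring{r}_{k-1} \big) > 0, \qquad |x| \leq \delta.
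\]
Taking $\xi = 0$ shows that $(-1)^m \mathring{r} = r$. Choosing the signs of $\xi$ and $x$ suitably, we obtain
\begin{equation} \label{eq:M}
 r_k \xi_{k+1} + r_{k-1}/\xi_k > t_k + \delta \qquad \text{for every positive } \xi \in \calF.
\end{equation}
The choice $\xi_k = g_k/g_{k-1}$ gives $\omega_k > \delta$. The choice $\xi = 1$ gives $r_k + r_{k-1} > \delta$, so
$\ell = \lim r_{k+1}/r_k \geq 1$. Taking all constant $\xi$, we get $\lim t_k/r_k \leq 2 \ell^{-1/2}$.

Suppose that $\ell > 1$, where $\ell = \infty$ is allowed. The companion matrices of \eqref{eq:dec} converge to a matrix with spectral
radius $\ell^{-1/2} < 1$. So all solutions decay exponentially, and (b) holds.

Suppose that $\ell = 1$. Then \eqref{eq:liou} holds with $\varsigma = 1$. If $\sum r_k^{-1/2} = \infty$, then (a) follows from
Lemma~\ref{lem:liou}(a). Assume now that $\sum r_k^{-1/2} < \infty$. We claim that $|c| \leq 1$. This is clear if $\theta_\infty > 0$, so let
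$\theta_k \to 0$. By \eqref{eq:P} and \eqref{eq:LG}, the eventual sign of $[f, S_k f]$ is the same for all constant $f \neq 0$. It is
positive for $f = e_1$. For $f = (1,1)^t$ and $f = (1,-1)^t$ we get
\[
 \kappa_k^{-1} (1 + \theta_k) > \kappa_k (1 - \varrho_k \theta_k - \varrho_k \theta_k^2), \qquad
 \kappa_k (1 + \varrho_k \theta_k - \varrho_k \theta_k^2) > \kappa_k^{-1} (1 - \theta_k).
\]
So $|\kappa_k^2 - 1| \leq (2 + o(1)) \theta_k$, which proves the claim. If $|c| = 1$, we apply Lemma~\ref{lem:liou}(b). If $|c| < 1$, the gauge
is elliptic, and Lemma~\ref{lem:sa} together with \eqref{eq:LG} gives $|u_k|^2 = O(r_k^{-1/2})$.
\end{proof}

\section{Asymptotics of orthogonal polynomials} \label{sec:5}

The aim of this section is the following result.

\begin{theorem} \label{thm:norm}
Let $C$ be an elliptic gauge with $\epsilon_k = O(\theta_k)$ and $\sum \epsilon_k = \infty$. Let $\tilde{\calA}$ be a Jacobi matrix for which
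\[
 \eta_k = \epsilon_k \sum_{n = kN}^{kN+N-1} \big( |\tilde{a}_n - a_n| + |\tilde{b}_n - b_n| \big)
\]
is summable. Then $\tilde{A}$ is self-adjoint and satisfies {\rm (1)--(4)} for a pair $(\Lambda, \upsilon)$ from the list {\rm (i)--(iv)}, with
$\rho_n$ a constant multiple of $\sum_{k \leq n/N} \epsilon_k$. These objects do not depend on $\tilde{\calA}$, and $0 \in \Lambda$.
Case {\rm (iv)} occurs only if $\lim \epsilon_k > 0$, and case {\rm (ii)} only if $N \geq 2$.
\end{theorem}

Until the end of the section, $p_n$, $K_n$, $\nu_n$, $\phi_n$ and $\mu$ refer to $\tilde{\calA}$, and $\rho_n = \sum_{k \leq n/N} \epsilon_k$. The
sequence $\epsilon \in \calF$ is bounded and not summable, so $\epsilon_{k+1} \sim \epsilon_k$. If $\lim \theta_k > 0$, we may and do replace
$\theta$ by $1$. Thus either $\theta \equiv 1$ or $\theta_k \to 0$.

\subsection{The limiting matrices}
With the sign from \eqref{eq:ell}, put
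\[
 Y_k(z) = \pm X_k^C(z), \qquad R_k(z) = \frac{Y_k(z) - \Id}{\theta_k}, \qquad M_k(z) = \frac{Y_k(z)^{-1} Y_k'(z)}{\epsilon_k}.
\]
By \eqref{eq:fact}, $R_k$ and $M_k$ are matrix polynomials of bounded degree whose coefficients are bounded elements of $\calF$. So they
have bounded variation in $k$, locally uniformly in $z$, and they converge to polynomials $R$ and $M$. We define
\[
 h(z) = \discr R(z), \qquad \Lambda = \{x \in \RR : h(x) < 0\}.
\]
Then $0 \in \Lambda$. For real $x$, formula \eqref{eq:fact} gives
\[
 M_k(x) = J H_k(x), \qquad H_k(x) = \epsilon_k^{-1} \sum_{j=0}^{N-1} v_{j,k}(x) v_{j,k}(x)^t.
\]
Moreover, $v_{j,k}(x)^t = v_{j,k}^t \prod_{i<j} (\Id + x J v_{i,k} v_{i,k}^t)$, so $|v_{j,k}(x)| \asymp |v_{j,k}|$. Hence $H(x) = \lim H_k(x)$ is
positive semidefinite and non-zero.

Let $\tilde{Y}_k$ and $\tilde{v}_{j,k}$ be defined like $Y_k$ and $v_{j,k}$, with the same $C_k$ but with the transfer matrices
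$\tilde{B}_n$ of $\tilde{\calA}$.

\begin{lemma} \label{lem:pert}
Locally uniformly in $z$ and $x$, we have $\tilde{Y}_k(z) = Y_k(z) + O(\eta_k)$ and
$\tilde{v}_{j,k}(x) = v_{j,k}(x) + O(\eta_k \sqrt{\epsilon_k})$.
\end{lemma}

\begin{proof}
For $kN \leq n \leq kN+N$ let $L_n = B_{n-1}(0) \cdots B_{kN}(0) C_k$. The first row of $L_n$ is $O(\sqrt{\epsilon_k})$. For $n = kN+N$ this holds
because that row is $v_{0,k+1}^t X_k^C(0)$. The second row of $L_{n+1}$ is $a_n$ times the first row of $L_n$. Since $\det L_{n+1} = 1$, we get
$1/a_n = O(\epsilon_k)$, and so $\tilde{a}_n/a_n \to 1$. Now
\[
 \tilde{B}_n(z) = D_n B_n(z + b_n - \tilde{b}_n), \qquad D_n = \diag(a_n/\tilde{a}_n, \tilde{a}_n/a_n).
\]
The bounds on the rows give $L_{n+1}^{-1} D_n L_{n+1} = \Id + O(\epsilon_k |\tilde{a}_n - a_n|)$. For $n = kN+j$ we also have
$L_{n+1}^{-1} B_n(z) L_n = \Id + z J v_{j,k} v_{j,k}^t$. Therefore $L_{n+1}^{-1} \tilde{B}_n(z) L_n$ differs from this bounded matrix by
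$O(\eta_k)$. It remains to multiply these relations.
\end{proof}

The vectors $y_k(z) = (\pm 1)^k C_k^{-1} \vec{p}_{kN}(z)$ satisfy $y_{k+1} = \tilde{Y}_k y_k$, and $W(y_k(z)) \geq 0$ for $\Im z \geq 0$.

\subsection{Asymptotics near a point of $\Lambda$}
Fix $x_1 \in \Lambda$. The real matrix $R(x_1)$ has non-real eigenvalues. So it has a left eigenvector $(1, \xi)$ with $\Im \xi > 0$. Let $\zeta$ be
the corresponding eigenvalue and $P$ the spectral projection. These three objects extend holomorphically to matrices near $R(x_1)$.

Let $U$ be a small closed disc centered at $x_1$, and let $U_+ = \{z \in U : \Im z \geq 0\}$. For $z \in U$ and $k \geq k_0$ we denote by
$\xi_k(z), \zeta_k(z), P_k(z)$ their values at $R_k(z)$, and by $\xi(z), \zeta(z), P(z)$ their values at $R(z)$. Then $\Im \xi_k$ and
$|\Im \zeta_k|$ are bounded away from zero, and $(\xi_k)$ and $(\zeta_k)$ have bounded variation in the supremum norm on $U$. Put
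\[
 \lambda_k = 1 + \theta_k \zeta_k, \qquad \Pi_k = \prod_{l = k_0}^{k-1} \lambda_l, \qquad F_k = y_{k,1} + \xi_k y_{k,2}.
\]
The number $\lambda_k$ is an eigenvalue of $Y_k$, so it is bounded away from zero. For real $z$ it has modulus one.

\begin{lemma} \label{lem:F}
The functions $F_k/\Pi_k$ converge uniformly on $U_+$ to a continuous function $F$ without zeros.
\end{lemma}

\begin{proof}
On $U_+$ the ratio $y_{k,1}/y_{k,2}$ lies in the closed upper half-plane or is infinite, while $-\xi_k$ stays in a compact subset of the lower
half-plane. Hence $|F_k| \asymp |y_k|$. By Lemma~\ref{lem:pert},
\[
 F_{k+1} = (1, \xi_{k+1}) \tilde{Y}_k y_k = \lambda_k F_k \big( 1 + O(\eta_k + |\xi_{k+1} - \xi_k|) \big),
\]
and the errors are uniformly summable.
\end{proof}

By first order perturbation theory, uniformly on $U$,
\begin{equation} \label{eq:Psi}
 -\frac{\lambda_k'}{\epsilon_k \lambda_k} = -\tr(P_k M_k) \to \Psi := -\tr(P M).
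\end{equation}
For real $x \in U$, let $\mathbf{w} = (-\overline{\xi}, 1)^t$. Then $P = \mathbf{w} \, (1, \xi)/(2i \Im \xi)$ and $(1, \xi) J = \mathbf{w}^*$. Therefore
\begin{equation} \label{eq:Psireal}
 \Psi(x) = i \, \frac{\mathbf{w}^* H(x) \mathbf{w}}{2 \Im \xi} \in i (0, \infty).
\end{equation}
Here we used that $\Re \mathbf{w}$ and $\Im \mathbf{w}$ are linearly independent.

\subsection{The four cases} \label{sec:5.3}
Let $c_0 = \lim \epsilon_k/\theta_k$.

\emph{Suppose that $c_0 = 0$.} By \eqref{eq:fact}, $R$ and $M$ are constant. So $\Lambda = \RR$ and $\Psi$ is constant. This will give (i).

\emph{Suppose that $c_0 > 0$ and $\theta_k \to 0$.} From $\det Y_k = 1$ we get $\tr R = 0$. By \eqref{eq:fact},
\[
 R(z) = J (Q + c_0 z H(0)),
\]
where $Q = -J R(0)$ is real, symmetric and definite. Hence
\[
 h(z) = -4 (\det Q) (1 + s_1 z)(1 + s_2 z),
\]
where $s_1, s_2$ are the eigenvalues of $c_0 Q^{-1} H(0)$. They are real, they are not both zero, and $s_1 s_2 \geq 0$. So either $h$ has degree one,
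or it has degree two, real zeros and a negative leading coefficient. For $N = 1$ the matrix $H(0)$ has rank one, so $\deg h = 1$. Since
$\zeta^2 = h/4$, formula \eqref{eq:Psi} gives $\Psi = -\zeta'/c_0$, that is,
\[
 \Psi^2 = \frac{(h')^2}{16 c_0^2 h}.
\]
This will give (ii) and (iii).

\emph{Suppose that $c_0 > 0$ and $\theta \equiv 1$.} Let $Y = \Id + R$ and $\Delta = \tr Y$, so that $h = \Delta^2 - 4$. By \eqref{eq:fact},
$Y(z) = Y(0) \prod_j (\Id + z J v_j v_j^t)$, where the real vectors $v_j$ are not all zero.

We claim that $\Delta(z) \notin [-2,2]$ for non-real $z$. Otherwise $Y(z)$ has an eigenvector $y$ with a unimodular eigenvalue, so
$W(Y(z) y) = W(y)$. By \eqref{eq:green}, applied to one factor after another, $v_j^t y = 0$ for every $j$. So $y$ is a multiple of a real vector, and it is
an eigenvector of $Y(0)$. This contradicts $h(0) < 0$. In particular, $\Delta$ is not constant. Differentiating $\lambda + 1/\lambda = \Delta$, where
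$\lambda = 1 + \zeta$, we obtain
\[
 \Psi^2 = \frac{(\Delta')^2}{c_0^2 (\Delta^2 - 4)}.
\]
This will give (iv).

In all cases $\Psi^2$ is a rational function which does not depend on $x_1$. It is bounded at infinity, and its poles are real and simple. On $\RR$,
apart from finitely many points, it is negative on $\Lambda$ and positive off $\Lambda$. Moreover,
\begin{equation} \label{eq:cl}
 \{x \in \RR : h(x) \leq 0\} = \cl \Lambda.
\end{equation}
In the last case this holds because $\Delta$ is an open map of $\CC$. We put $\upsilon = |\Psi^2|^{1/2}/\pi$ on $\Lambda$. Up to a constant factor, which
can be absorbed into $\rho_n$, the pair $(\Lambda, \upsilon)$ is on the list (i)--(iv).

\subsection{Zero counting measures}
The Cauchy transform
\[
 \mathcal{C}_n(z) = \int \frac{\ud \nu_n(x)}{x - z} = -\frac{p_{n+1}'(z)}{p_{n+1}(z)}
\]
maps the upper half-plane into itself. By the Schwarz--Pick lemma, the logarithmic derivatives of holomorphic functions with values in the upper
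half-plane, or in the lower one, are locally uniformly bounded.

In the interior of $U_+$ this applies to $p_{n+1}/p_n$ and to $F_k/y_{k,2} = y_{k,1}/y_{k,2} + \xi_k$. It also applies to $p_{kN}/y_{k,2}$, which is either
a non-zero constant or a real affine function of $y_{k,1}/y_{k,2}$. So by Lemma~\ref{lem:F},
\[
 \mathcal{C}_n(z) = -\sum_{k \leq n/N} \frac{\lambda_k'(z)}{\lambda_k(z)} + O(1)
\]
for $z$ in the interior of $U_+$. By \eqref{eq:Psi}, $\mathcal{C}_n/\rho_n \to \Psi$ there. By the theorems of Montel and Vitali, $\mathcal{C}_n/\rho_n$
converges in the whole upper half-plane. The limit is a Herglotz function whose square is the rational function $\Psi^2$.

This function is bounded at infinity, so its Herglotz representation has no linear term. Its finitely many singularities on $\RR$ are of order at most
$1/2$, so they carry no atoms. By Stieltjes inversion its measure is $\upsilon \ud x$ on $\Lambda$. By the continuity theorem for Herglotz functions, the
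finite measures $\rho_n^{-1} (1+x^2)^{-1} \ud \nu_n$ converge weakly on $\RR \cup \{\infty\}$ to the measure $(1+x^2)^{-1} \upsilon \ud x$ on $\Lambda$. The limit
has no mass at infinity, so (3) follows.

\subsection{The Christoffel--Darboux kernel}
Let $x \in U \cap \RR$ and $\mathbf{w}_k = (-\overline{\xi_k}, 1)^t$. Since $y_k$ is real,
\[
 y_k = 2 \Re (P_k y_k) = \frac{\Im (F_k \mathbf{w}_k)}{\Im \xi_k}.
\]
We have $p_{kN+j}(x) = \pm \tilde{v}_{j,k}(x)^t y_k$. By Lemmas~\ref{lem:pert} and~\ref{lem:F} and by \eqref{eq:Psireal}, uniformly in $x$,
\begin{align*}
 \frac{1}{\epsilon_k} \sum_{j=0}^{N-1} p_{kN+j}(x)^2 &= y_k^t H y_k + o(1) \\
 &= \frac{|F|^2 |\Psi|}{\Im \xi} - \Re \bigg( \frac{F^2 \, \mathbf{w}^t H \mathbf{w}}{2 (\Im \xi)^2} \, \Pi_k^2 \bigg) + o(1).
\end{align*}
To handle the oscillating term, we write
\[
 \epsilon_k \Pi_k^2 = \frac{\epsilon_k/\theta_k}{\zeta_k (2 + \theta_k \zeta_k)} \big( \Pi_{k+1}^2 - \Pi_k^2 \big).
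\]
The fraction is bounded and has bounded variation, uniformly in $x$, and $|\Pi_k| = 1$. By summation by parts, the partial sums of $\epsilon_k \Pi_k^2$ are
uniformly bounded. Hence
\begin{equation} \label{eq:K}
 \lim_{n \to \infty} \frac{K_n(x,x)}{\rho_n} = \frac{|F(x)|^2 |\Psi(x)|}{\Im \xi(x)} =: q(x)
\end{equation}
uniformly on $U \cap \RR$, and $q$ is continuous and positive.

We now use \cite[Lemma 3.1]{ST}. It says that if $\rho_n \to \infty$ and $K_n(x,x)/\rho_n$ converges locally uniformly on an open set to a non-zero function
$q$, then the operator is self-adjoint and $\nu_n/\rho_n \to q \ud \mu$ vaguely on that set. Comparing with (3), we get $q \ud \mu = \upsilon \ud x$ near
$x_1$. This proves (2) and (4), and shows that $\cl \Lambda \subset \sess(\tilde{A})$.

\subsection{The complement of $\cl \Lambda$}
By \eqref{eq:cl}, it remains to show that a real point $x_1$ with $h(x_1) > 0$ is not in $\sess(\tilde{A})$. Take real coordinates in which $R(x_1)$ is
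diagonal. If $\theta_k \to 0$, put the larger eigenvalue first. If $\theta \equiv 1$, put first the eigenvalue of $Y(x_1)$ of larger modulus.

There are $c > 0$ and a small closed interval $I$ around $x_1$ with the following property. For $x \in I$ and large $k$, the matrix $Y_k(x)$ maps a vector of
slope $s$, $|s| \leq 1$, to a vector whose slope has modulus at most
\[
 (1 - 2 c \theta_k) |s| + c \theta_k \leq \max(|s|, 1/2).
\]
For $\tilde{Y}_k(x)$ we must add $O(\eta_k)$ to this bound. Consider the solution of $y'_{k+1} = \tilde{Y}_k(x) y'_k$ which equals the first basis vector at a
large index $k_0$. Since $\sum \eta_k < \infty$, its slope stays in $[-1,1]$ for all $k \geq k_0$ and all $x \in I$.

Thus, as $x$ runs over $I$, the line spanned by $C_k y'_k(x)$ omits a direction. So the Pr\"ufer angle of this solution varies by less than $\pi$ on $I$. The maps
$\Theta_n$ are increasing and commute with translation by $\pi$, so this angle differs from $\phi_{kN}(x)$ by a uniformly bounded amount. By \eqref{eq:count} and
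Lemma~\ref{lem:gap}, $x_1 \notin \sess(\tilde{A})$. The proof of Theorem~\ref{thm:norm} is complete. \qed

\section{Proofs of the main theorems} \label{sec:6}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If there are no inner points, we apply Proposition~\ref{prop:dich}. Otherwise we move an inner point to $0$. Since $A$ is self-adjoint, case (b) of
Proposition~\ref{prop:inner} cannot hold for all classes. So $0 \in \Omega$, and there is an elliptic gauge. By Lemmas~\ref{lem:ell}(a) and~\ref{lem:sa}, we have
$\epsilon_k = O(\theta_k)$ and $\sum \epsilon_k = \infty$. Now we apply Theorem~\ref{thm:norm} with $\tilde{\calA} = \calA$.
\end{proof}

This proof also shows that if $A$ is self-adjoint, then
\begin{equation} \label{eq:inner}
 \text{every inner point belongs to } \Omega \cap \sess(A).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:E}]
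If $\Omega$ is finite and $A$ is self-adjoint, then by \eqref{eq:inner} there are no inner points, and Proposition~\ref{prop:dich} applies.

Condition \eqref{eq:Omega} implies \eqref{eq:liou} with $\varsigma = 1$. By Lemmas~\ref{lem:liou}(a) and~\ref{lem:ell}(b), $\Omega$ is contained in the union of the
$O_m$. So all but finitely many points of $\Omega$ are inner. Let $x_0$ be such a point, and move it to $0$. By Proposition~\ref{prop:inner}, the terms of $\rho_n^*$ are
eventually defined and positive, and there is an elliptic gauge $C$.

Consider a class $j$ in case (a) of that proposition. We apply Lemma~\ref{lem:sa} both to $C$ and to the Liouville gauge of this class. By \eqref{eq:LG}, in the gauge
$C$ we obtain
\[
 |v_{j,k}|^2 \asymp (r_{kN+j} \omega_{kN+j})^{-1/2}.
\]
For a class in case (b), both sides of this relation are summable. So $\sum \epsilon_k = \infty$ if and only if $\rho_n^* \to \infty$, and by Lemma~\ref{lem:sa} this is
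equivalent to self-adjointness.

Assume that it holds. By (F2) and (F3), the ratio of $\epsilon_k$ to $\rho^*_{kN+N-1} - \rho^*_{kN-1}$ has a finite positive limit. Since $\epsilon_{k+1} \sim \epsilon_k$, we
also have $\rho^*_{n+N} - \rho^*_n \asymp \epsilon_{\lfloor n/N \rfloor}$. Theorem~\ref{thm:norm} now gives the claim about $\rho_n$, as well as Theorem~\ref{thm:E}. Finally, by
\eqref{eq:inner} and Proposition~\ref{prop:dich}, both $\Omega$ and $\sess(A)$ differ from the set of inner points by a finite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\sum a_n^{-1/2} < \infty$, then $\Omega = \emptyset$. Otherwise $a_{n+1}/a_n \to 1$ and $\Omega = (x_-, x_+)$. Since $\hat{a}_n \to \infty$, at most one of $x_\pm$ is finite.
If $\Omega \neq \emptyset$, then $\sess(A) = \cl \Omega$ by Theorem~\ref{thm:B}. This set is unbounded and $N = 1$, so we are in case (i) or (iii), and $\Lambda = \Omega$.

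If $\Omega = \emptyset$, there are no inner points. So the intervals $G_0$ and $G_1$ cover all but finitely many points. By Proposition~\ref{prop:dich} and \eqref{eq:count},
$p_n$ has boundedly many zeros to the right of a point of $G_0$, and boundedly many to the left of a point of $G_1$. If both sets were non-empty, then $\sigma(A)$ would be
bounded by Lemma~\ref{lem:gap}, contrary to $a_n \to \infty$. So one of them equals $\RR$, and $\sess(A) = \emptyset$.
\end{proof}

\begin{corollary} \label{cor:mod}
Suppose that $\calA$ is $N$-tame and $N$-periodically modulated, and that $A$ is self-adjoint. Then either $\sess(A) = \emptyset$, or {\rm (1)--(4)} hold with one of
{\rm (i)--(iii)}.
\end{corollary}

\begin{proof}
Let $I$ be a bounded interval and let $L$ be a multiple of $N$. Split $\calA$ into diagonal blocks of size $L$. By \eqref{eq:mod}, the $k$th block divided by $a_{kL}$
converges to a finite Jacobi matrix, whose eigenvalues are simple. So eventually each block has at most one eigenvalue in $I$. The splitting changes the $n$th truncation
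by a matrix of rank $O(n/L)$. Since $L$ is arbitrary, $\nu_n(I) = o(n)$.

This excludes (iv), where $\rho_n \asymp n$. If there are no inner points, then each point of $\sess(A)$ separates two different intervals $G_m$. By
Proposition~\ref{prop:dich} and \eqref{eq:count}, we would have $\nu_n(I) \asymp n$ for an interval $I$ around that point. So in this case $\sess(A) = \emptyset$.
\end{proof}

\subsection{Self-adjointness}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The entry $[X_{kN+j}(x)]_{12}$ is a non-zero polynomial in $x$ over the field $\calF$. So it vanishes eventually for at most finitely many real $x$. For any other $x$, by
Section~\ref{sec:4.1}, all generalized eigenvectors are square summable if and only if this holds for all solutions of each of the $N$ equations \eqref{eq:dec}. The
coefficients of these equations belong to $\calF$, so they are $1$-tame. This proves the first part.

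Let $N = 1$. Suppose first that $|b_n|/a_n \to \infty$. Then $|b_n| \geq a_n + a_{n-1}$ for $n \geq n_0$. So the generalized eigenvector for $0$ with $u_{n_0-1} = 0$ and
$u_{n_0} = 1$ has non-decreasing modulus from there on, and $A$ is self-adjoint. The series diverges as well, because the ratio of its consecutive terms tends to infinity.
In case (a) this ratio is $\lambda_n^2$. In case (b) it is asymptotic to $(\lambda_n/\kappa_n)^2$, and $\lambda_n \geq \tau_n/2$. From now on we assume that $b_n/a_n$ is bounded.

(a) Consider the matrices
\[
 \begin{pmatrix} 0 & 1 \\ -a_{n-1}/a_n & -b_n/a_n \end{pmatrix},
\]
which map $(u_{n-1}, u_n)^t$ to $(u_n, u_{n+1})^t$. Their spectral radii are $\lambda_n$, and they converge to a matrix with determinant in $[0,1)$. If $\lim \lambda_n < 1$,
then all solutions and the terms of the series decay exponentially. Otherwise the limit matrix has distinct eigenvalues, and the claim follows from Lemma~\ref{lem:lev}.

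(b) We move $x$ to $0$. Then \eqref{eq:liou} holds. The matrices \eqref{eq:S} have determinant one and trace $\tau_n$, so their spectral radii are $\lambda_n$. Also
$|u_n|^2 = w_n |y_{n,1}|^2$. In the degenerate case, by Lemma~\ref{lem:liou}(b), the series converges and $A$ is not self-adjoint. Otherwise the claim follows from \eqref{eq:R}
and Lemma~\ref{lem:lev}.
\end{proof}

\subsection{Examples}

\begin{example}
Every alternative in Theorem~\ref{thm:A} occurs. Hermite polynomials give (i). The parameters $a_n = \sqrt{n+1}$ and $b_n = (-1)^n d$ give (ii). Laguerre polynomials give (iii),
and periodic parameters give (iv). If $a_n = 1/(n+1)$ and $(b_n)$ is $N$-periodic with $N$ distinct values, then $\sess(A)$ has exactly $N$ points.
\end{example}

\begin{example}
Fix $s \geq 0$ and let $\log_s$ be the $s$-fold iterated logarithm. For large $n$ put
\[
 L_n = n \log n \cdots \log_s n, \qquad a_n = L_n^2, \qquad b_n = \hat{a}_n + \beta_n,
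\]
where $\beta_n = o(a_n)$ is any logarithmico-exponential sequence. These parameters are $1$-tame, and they are periodically modulated with a Jordan block in the limit. We have
$\omega_n(x) = x - \beta_n$. Theorems~\ref{thm:B} and~\ref{thm:C} give the following.
\begin{itemize}
\item If $\beta_n \to \beta \in \RR$, then $A$ is self-adjoint and $\sess(A) = [\beta, \infty)$. The spectrum is purely absolutely continuous on $(\beta, \infty)$, and for $x > \beta$ we have
 $\nu_n([\beta, x]) \sim c \sqrt{x - \beta} \, \log_{s+1} n$ with a constant $c > 0$.
\item If $\beta_n \to -\infty$, then $A$ is self-adjoint if and only if $\sum L_n^{-1} |\beta_n|^{-1/2} = \infty$. In that case $\mu$ has a positive continuous density on $\RR$, and
 $\nu_n/\rho_n$ tends to the Lebesgue measure.
\item If $\beta_n \to +\infty$, then the spectrum is discrete.
\end{itemize}
For bounded $\beta_n$ the discriminant of the transfer matrix used in \cite{ST} is $O(n^{-2})$, whereas the normalizing sequences allowed in \cite[Theorem D]{ST} are $o(n^2)$. So the
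polynomial $h$ of that theorem vanishes identically here.
\end{example}

\end{document}
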